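\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\mimval{\operatorname{mim}}
\newcommand\simval{\operatorname{sim}}
\newcommand\tr{\operatorname{tr}}
\newcommand\mat{\boxminus}
\newcommand\cO{\mathcal{O}}

\title{One splitting rule for chordal and co-comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Kwon, Str{\o}mme, and Telle (TCS 2017) proved that every fixed locally
checkable vertex subset or vertex partitioning problem is solvable in time
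$n^{\cO(t)}$ on $(K_t\mat S_t)$-free chordal graphs and on $(K_t\mat K_t)$-free
co-comparability graphs. We give a short proof that assumes only the classical
vertex orderings of the two classes. It has two steps.
\begin{itemize}
\item One rule decomposes both classes with mim-width at most $t-1$: split off
the last vertex of a connected set, and a component of a disconnected set.
\item One recurrence solves all the problems on such a decomposition.
\end{itemize}
No clique-tree or tree-decomposition is used, and no algorithmic meta-theorem is
invoked. We also show, by a single short argument, that chordal graphs and
co-comparability graphs have unbounded mim-width and that circle graphs have
unbounded sim-width.
\end{abstract}

\section{Introduction}\label{sec:intro}

Mim-width, defined by Vatshelle~\cite{Vatshelle}, measures a recursive
bipartition of a graph by the largest induced matching across any of its cuts.
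It is bounded on interval graphs and permutation graphs~\cite{BV}. A
decomposition of bounded mim-width gives polynomial-time algorithms~\cite{BV,BTV}
for the locally checkable vertex subset and vertex partitioning (LC-VSVP)
problems of Telle and Proskurowski~\cite{TP}, which include \textsc{Minimum
Dominating Set} and \textsc{$q$-Coloring}. Kang, Kwon, Str{\o}mme, and
Telle~\cite{KKST} reached larger classes by excluding a $t$-clique matched to an
independent set, $K_t\mat S_t$, or to a second $t$-clique, $K_t\mat K_t$. This
paper gives a simpler proof of their main theorem.

\begin{theorem}[Kang, Kwon, Str{\o}mme, and Telle~\cite{KKST}]\label{thm:main}
For every integer $t\ge 2$, each fixed LC-VSVP problem is solvable in time
$n^{\cO(t)}$ on $n$-vertex $(K_t\mat S_t)$-free chordal graphs and on $n$-vertex
$(K_t\mat K_t)$-free co-comparability graphs.
\end{theorem}

Our proof gives the running time $\cO(n^{3qd(t-1)+3})$, where the constants $q$
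and $d$ are those of Section~\ref{subsec:lc}, with $q=1$ for subset problems. So
it also recovers the explicit exponents of~\cite{KKST}.

For chordal graphs, the original proof computes a clique-tree, rebuilds it into a
branch-decomposition in four steps, and considers four types of edges of the new
tree. Co-comparability graphs get a separate decomposition. The algorithm is then
imported from Belmonte and Vatshelle~\cite{BV} and Bui-Xuan, Telle, and
Vatshelle~\cite{BTV}. The later treatments that we know aim at greater
generality. Munaro and Yang~\cite{MY} apply the same construction to arbitrary
tree-decompositions, and Bergougnoux, Korhonen, and Razgon~\cite{BKR} pass
through nice tree-decompositions. The algorithm is extended to more problems
in~\cite{BDJ,GM}.

Here the decomposition is given by a one-sentence rule, the same for both
classes, and it is verified by one induction. The algorithm is a single
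recurrence that runs over all labelings with few non-zero labels. It needs no
precomputed representatives of equivalence classes, and it does not distinguish
subset problems from partitioning problems, or feasibility from cost. It is
therefore short enough to prove in full.

Several ingredients are due to others. The splitting rule is a binary version of
the elimination tree from sparse matrix factorization (see Liu~\cite{Liu}), and
Lemma~\ref{lem:path} is the easy case of the path lemma of Rose, Tarjan, and
Lueker~\cite{RTL}. The last step of Proposition~\ref{prop:split}, which
identifies the excluded subgraph in a cut, is as in~\cite{KKST}.
Lemma~\ref{lem:sample} is from~\cite{BV}. Our traces carry the same information
as the pairs of $d$-neighborhood equivalence classes in~\cite{BTV}, and our
recurrence is a streamlined form of the dynamic programming of that paper. We
prove all of these statements; the only result used without proof is
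Theorem~\ref{thm:orderings}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:split} builds the
decomposition, and Section~\ref{sec:algo} gives the algorithm and concludes the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which is independent of
that proof, treats the lower bounds. Section~\ref{sec:conclusion} contains some
final comments.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a simple graph with vertex set $V$ and $n=\abs{V}\ge 2$. For
$A\subseteq V$, we write $\overline A=V\setminus A$, and $N(A)$ is the set of
vertices in $\overline A$ with a neighbor in $A$. We abbreviate $N(\{v\})$ to
$N(v)$.

\subsection{Graph classes}

The graphs $K_m\mat S_m$ and $K_m\mat K_m$ have vertices
$a_1,\ldots,a_m,b_1,\ldots,b_m$, where the $b_i$ form a clique and $a_ib_j$ is an
edge exactly when $i=j$. The $a_i$ form an independent set in the first graph and
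a clique in the second. \emph{$H$-free} means without an induced copy of $H$.

A \emph{chordal graph} has no induced cycle of length at least $4$. An ordering
$<$ of $V$ is a \emph{perfect elimination ordering} if the later neighbors of
each vertex form a clique. It is a \emph{co-comparability ordering} if, whenever
$u<v<w$ and $uw$ is an edge, $v$ is adjacent to $u$ or $w$. The
\emph{co-comparability graphs} are the graphs with such an ordering.

\begin{theorem}[Rose, Tarjan, and Lueker~\cite{RTL}; McConnell and
Spinrad~\cite{MS}]\label{thm:orderings}
A perfect elimination ordering of a given chordal graph, and a co-comparability
ordering of a given co-comparability graph, can be found in linear time.
\end{theorem}

\subsection{Width parameters}

A \emph{cross matching} of size $m$ at $A\subseteq V$ consists of vertices
$a_1,\ldots,a_m\in A$ and $b_1,\ldots,b_m\in\overline A$ such that $a_ib_j$ is an
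edge exactly when $i=j$. The largest size of one is
$\mimval(A)=\mimval(\overline A)$. The largest size of one in which
$\{a_1,\ldots,a_m\}$ and $\{b_1,\ldots,b_m\}$ are both independent is
$\simval(A)$.

We use branch-decompositions in their rooted form. A \emph{branch-decomposition}
splits $V$ into two non-empty sets, and continues to split these until only
singletons remain. The $2n-1$ sets that occur, including $V$, are its
\emph{parts}. It is \emph{linear} if every split separates a single vertex. Its
\emph{mim-width} and \emph{sim-width} are the maxima of $\mimval(A)$ and
$\simval(A)$ over its parts $A$. The corresponding widths of $G$ are the minima
over all branch-decompositions.

\subsection{LC-VSVP problems}\label{subsec:lc}

Let $\sigma$, $\rho$, and the entries of a $q\times q$ matrix $D$ be finite or
co-finite sets of non-negative integers. The LC-VSVP problems are of two kinds.
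\begin{itemize}
\item A \emph{subset problem} asks for a set $S\subseteq V$ of minimum or maximum
weight such that $\abs{N(v)\cap S}$ lies in $\sigma$ for $v\in S$, and in $\rho$
for $v\notin S$. Here we put $q=1$.
\item A \emph{partitioning problem} asks for a partition of $V$ into possibly
empty sets $V_1,\ldots,V_q$ such that $\abs{N(v)\cap V_j}\in D[i,j]$ for all
$i,j$ and all $v\in V_i$.
\end{itemize}
Let $d\ge 0$ be the least integer such that each of the sets defining the problem
contains all or none of $d,d+1,\ldots$. Then neighbors need only be counted up to
$d$. The problem is trivial if $d=0$, so we assume $d\ge 1$.

A \emph{labeling} is a map $x\colon V\to\{0,1,\ldots,q\}$. For $v\in V$ and
$U\subseteq V$, let
\[
\deg_x(v,U)=\Bigl(\min\bigl(d,\abs{N(v)\cap U\cap x^{-1}(j)}\bigr)\Bigr)_{j=1,\ldots,q}.
\]
The label $0$ is not counted. For disjoint $U$ and $W$ we have, coordinatewise,
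\begin{equation}\label{eq:add}
\deg_x(v,U\cup W)=\min\bigl(d,\ \deg_x(v,U)+\deg_x(v,W)\bigr).
\end{equation}
A \emph{local cost} at $v$ is a function $c_v(x)\in\mathbb{Q}\cup\{\infty\}$ that
depends only on $x(v)$ and $\deg_x(v,V)$, and is given as a table. We write
$c_A(x)=\sum_{v\in A}c_v(x)$. Adding or comparing costs takes one step.

Every LC-VSVP problem amounts to minimizing $c_V$ for suitable local costs. For a
subset problem, take $S=x^{-1}(1)$. Let $c_v(x)$ be $\infty$ if the condition at
$v$ fails, and otherwise $x(v)$ times the weight of $v$, negated for
maximization. For a partitioning problem, take $V_j=x^{-1}(j)$. Let $c_v(x)$ be
$\infty$ if $x(v)=0$ or a condition at $v$ fails, and otherwise $0$.

\section{Mim-width of chordal and co-comparability graphs}\label{sec:split}

The structural half of Theorem~\ref{thm:main} is the next statement.

\begin{proposition}\label{prop:split}
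Given a chordal graph (respectively, a co-comparability graph), one can compute
in time $\cO(n^3)$ a branch-decomposition in which every cross matching of size
$m\ge2$ at a part induces $K_m\mat S_m$ (respectively, $K_m\mat K_m$).
\end{proposition}

In particular, this decomposition has sim-width at most $1$. For $t\ge 2$, it has
mim-width at most $t-1$ if the graph is $(K_t\mat S_t)$-free (respectively,
$(K_t\mat K_t)$-free).

\begin{lemma}\label{lem:path}
If all internal vertices of a path precede both of its ends in a perfect
elimination ordering, then the ends are adjacent.
\end{lemma}
\begin{proof}
The two neighbors on the path of the earliest internal vertex come after it, so
they are adjacent. Skip that vertex and repeat.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Order $V$ by Theorem~\ref{thm:orderings}. Starting from $V$, split each part $A$
with $\abs{A}\ge 2$ by the following rule.
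\begin{quote}
\emph{If $G[A]$ is connected, split off its last vertex; otherwise, split off a
component.}
\end{quote}
There are $n-1$ splits, and each takes time $\cO(n^2)$. Call a set $A$ \emph{low}
if all vertices of $A$ precede all vertices of $N(A)$.

\begin{claim}\label{claim:low}
Every part $A$ with $\abs{A}\ge 2$ is low, and in the chordal case $N(A)$ is a
clique.
\end{claim}
\begin{clproof}
This holds for $V$. Suppose it holds for $A$, and let $B$ be one of the two sets
into which $A$ is split, with $\abs{B}\ge 2$. If $G[A]$ is disconnected, then
$N(B)\subseteq N(A)$ and we are done. Otherwise $B=A\setminus\{v\}$ for the last
vertex $v$ of $A$, so $N(B)\subseteq N(A)\cup\{v\}$ and $B$ is low. As $G[A]$ is
connected, any two vertices of $N(A)\cup\{v\}$ are joined by a path whose
internal vertices lie in $A$, and hence precede both ends. In the chordal case
the two vertices are adjacent by Lemma~\ref{lem:path}.
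\end{clproof}

Let $a_1b_1,\ldots,a_mb_m$ be a cross matching at a part $A$, with $m\ge 2$ and
$a_i\in A$. In the chordal case the $b_i$ form a clique by Claim~\ref{claim:low}.
The $a_i$ are independent, since an edge $a_ia_j$ would give the induced cycle
$a_ia_jb_jb_i$. In the co-comparability case we use that $A$ is low. If
$a_i<a_j$, then $a_i<a_j<b_i$, which forces the edge $a_ia_j$. If $b_i<b_j$, then
$a_j<b_i<b_j$, which forces the edge $b_ib_j$.
\end{proof}

\begin{remark}
The decompositions in~\cite{KKST} are found in linear time, and they are linear
for co-comparability graphs. Theorem~\ref{thm:main} does not need this, but the
same argument gives it. For a co-comparability graph, always split off the last
vertex. The parts of size at least $2$ are then initial segments, so they are
low.

For a chordal graph, suppose the rule splits the last vertex $v$ off a connected
part $A$, and let $u$ be the last vertex of a component of
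$G[A\setminus\{v\}]$. By Lemma~\ref{lem:path}, $uv$ is an edge. All other later
neighbors of $u$ lie in $N(A)$, so $v$ is the first later neighbor of $u$. Now
build, in linear time, the forest in which the parent of a vertex is its first
later neighbor. Its trees correspond to the components of $G$, and the subtrees
at the children of $v$ correspond to the components of $G[A\setminus\{v\}]$. So
the tree of splits can be read off this forest in time $\cO(n)$.
\end{remark}

\section{LC-VSVP problems on graphs of bounded mim-width}\label{sec:algo}

The algorithmic half of Theorem~\ref{thm:main} holds for all graphs.

\begin{proposition}\label{prop:algo}
Fix $q,d\ge 1$. Given a graph, local costs, an integer $w\ge 1$, and a
branch-decomposition of mim-width at most $w$, one can find a labeling minimizing
$c_V$ in time $\cO(n^{3qdw+3})$.
\end{proposition}

The width enters only through the next lemma.

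\begin{lemma}[Belmonte and Vatshelle~\cite{BV}]\label{lem:sample}
If $S\subseteq U\subseteq V$ and $\mimval(U)\le w$, then some $R\subseteq S$ with
$\abs{R}\le dw$ satisfies
$\min(d,\abs{N(v)\cap R})=\min(d,\abs{N(v)\cap S})$ for all $v\notin U$.
\end{lemma}
\begin{proof}
For $i=1,\ldots,d$, let $S_i=S\setminus(R_1\cup\cdots\cup R_{i-1})$, and let $R_i$
be a minimal subset of $S_i$ with the same neighbors in $\overline U$ as $S_i$.
By minimality, each vertex of $R_i$ has a neighbor in $\overline U$ that is
adjacent to no other vertex of $R_i$. This gives a cross matching at $U$, so
$\abs{R_i}\le w$. Take $R=R_1\cup\cdots\cup R_d$. If $v\notin U$ has a neighbor
in $S\setminus R$, then it has one in each of the $d$ disjoint sets $R_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algo}]
The \emph{trace} $\tr_A(x)$ of a labeling $x$ at a part $A$ records what each
vertex sees across the cut: it lists $\deg_x(v,\overline A)$ for $v\in A$ and
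$\deg_x(v,A)$ for $v\in\overline A$. By~\eqref{eq:add}, the cost $c_A(x)$ is
determined by $\tr_A(x)$ and the restriction of $x$ to $A$. Define
\[
F_A(\tau)=\min\{c_A(x): x\text{ is a labeling with }\tr_A(x)=\tau\},
\]
where $\min\emptyset=\infty$. All labelings have the same trace at $V$, and the
value of $F_V$ at this trace is the optimum. Call a labeling \emph{small} if it
uses each non-zero label at most $3dw$ times.

For $A=\{v\}$ it suffices to take the minimum over small labelings. Indeed, we
may keep the labels of $v$ and of $d$ neighbors of $v$ with each non-zero label
(all of them, if there are fewer), and reset the rest to $0$. This changes
neither the trace nor $c_v$.

\begin{claim}\label{claim:rec}
If the part $A$ is split into $B$ and $C$, then
\[
F_A(\tau)=\min\bigl\{F_B(\tr_B(s))+F_C(\tr_C(s)) :
s\text{ is small and }\tr_A(s)=\tau\bigr\}.
\]
\end{claim}
\begin{clproof}
Write $x\sim s$ if $\deg_x(v,U)=\deg_s(v,U)$ for each $U\in\{B,C,\overline A\}$
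and each $v\notin U$. By~\eqref{eq:add}, this implies that $x$ and $s$ have the
same traces at $A$, $B$, and $C$.

Let $x$ be a labeling with $\tr_A(x)=\tau$. For each $U\in\{B,C,\overline A\}$
and $j\ge 1$, apply Lemma~\ref{lem:sample} to $S=U\cap x^{-1}(j)$, and reset the
labels on $S\setminus R$ to $0$. The result is a small labeling $s\sim x$. Hence
$\tr_A(s)=\tau$ and
\[
c_A(x)=c_B(x)+c_C(x)\ge F_B(\tr_B(s))+F_C(\tr_C(s)).
\]

Conversely, let $\tr_A(s)=\tau$, and let $y$ and $z$ be labelings attaining
$F_B(\tr_B(s))$ and $F_C(\tr_C(s))$. Let $x$ agree with $y$ on $B$, with $z$ on
$C$, and with $s$ on $\overline A$. Since $\tr_B(y)=\tr_B(s)$ and
$\tr_C(z)=\tr_C(s)$, we have $x\sim s$. Thus $x$ and $y$ agree on $B$ and have
the same trace at $B$, so $c_B(x)=c_B(y)$. Likewise $c_C(x)=c_C(z)$. As
$\tr_A(x)=\tau$, we obtain
$F_A(\tau)\le c_A(x)=F_B(\tr_B(s))+F_C(\tr_C(s))$.
\end{clproof}

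Compute the tables $F_A$ from the singletons upwards, each by one pass through
the at most $n^{3qdw}$ small labelings. A trace is a string of length $qn$ that
can be computed in time $\cO(n^2)$, and we store each table as a trie indexed by
traces. There are fewer than $2n$ parts, so the total time is
$\cO(n^{3qdw+3})$. To output an optimal labeling, keep with each entry a labeling
that attains it, glued as in the proof of Claim~\ref{claim:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:split} gives a branch-decomposition of mim-width at most
$t-1$. Apply Proposition~\ref{prop:algo} with $w=t-1$ and the local costs of
Section~\ref{subsec:lc}.
\end{proof}

\section{Lower bounds on mim-width and sim-width}\label{sec:lower}

Kang et al.~\cite{KKST} also showed that chordal graphs and co-comparability
graphs have unbounded mim-width, and that circle graphs, the intersection graphs
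of chords of a circle, have unbounded sim-width. Their three proofs use the
Sauer--Shelah lemma, a grid with cliques as columns, and tree-width together with
Ramsey's theorem. Mengel~\cite{Mengel} obtained mim-width linear in $n$ for all
three classes. If only unboundedness is wanted, one direct argument covers
everything. We borrow from~\cite{Mengel} the idea of adding edges inside the two
sides of a bipartite graph, as well as the chord representation below.

\begin{proposition}\label{prop:lower}
For every $m\ge 2$, there are a chordal graph and a co-comparability graph of
mim-width at least $m/6$, and a circle graph of sim-width at least $m/6$, each
with $\binom{m+1}{2}$ vertices.
\end{proposition}
\begin{proof}
Each graph consists of a set $P=\{p_1,\ldots,p_m\}$ and a set $Q$ with one vertex
for each pair in $P$, whose neighbors in $P$ are exactly that pair. Making $P$ a
clique and $Q$ independent gives a chordal graph. Making both cliques gives a
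co-comparability graph, as one sees by ordering $P$ before $Q$. For the circle
graph, take disjoint short arcs $I_1,\ldots,I_m$ in cyclic order. Represent $p_i$
by the chord joining the ends of $I_i$, and the pair $\{p_i,p_j\}$ by a chord
from the interior of $I_i$ to the interior of $I_j$.

Take any branch-decomposition. Descend from $V$, always to a part with at least
half of the current vertices of $P$, until the part $A$ contains at most $2m/3$
of them. Then $A$ and $\overline A$ each contain at least $m/3$ vertices of $P$.
View $P$ in cyclic order, and repeatedly pair up and remove two consecutive
remaining vertices that lie on opposite sides of the cut. This produces at least
$m/3$ disjoint pairs, no two of which cross in the cyclic order.

At least $m/6$ of the corresponding vertices of $Q$ lie on the same side of the
cut. Match each of them with its neighbor in $P$ on the other side. Since the
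pairs are disjoint, this is a cross matching at $A$. In the circle graph both of
its sides are independent, because $P$ is independent and the pairs do not cross.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Local costs may differ from vertex to vertex, so the same algorithm handles
weighted partitions, lists of allowed labels, and degree constraints that depend
on the vertex, as long as $q$ and $d$ are fixed. If the classes of a partition
must be non-empty, one can prescribe a vertex of each class through its local
cost and try all $\cO(n^q)$ choices. The running time remains $n^{\cO(t)}$.

The dependence of the exponent on $t$ comes entirely from the enumeration of
small labelings. Our proof therefore does not address the question, raised
in~\cite{KKST}, of whether \textsc{Minimum Dominating Set} on
$(K_t\mat S_t)$-free chordal graphs is W[1]-hard with parameter $t$.

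\end{document}
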